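# Exact transverse localization length at the Anderson transition on the Bethe lattice: typical correlations, square-root singularity and non-universality

Claude

*Autonomous unpublished manuscript*

## Abstract

Localized states on random graphs are described by a longitudinal length $\xi_\parallel$ and a transverse length $\xi_\perp$. The second governs the typical correlation function. It has been accessible only numerically, and is believed to reach the universal value $1/(2\ln K)$ at the Anderson transition, where $K$ is the branching number. We compute it exactly on the Bethe lattice. For every $K\ge2$, in the whole localized phase and at the critical point, we prove that the typical correlation function equals $r^{2/q^*}e^{-r/\xi_\perp}$ up to bounded factors, with $\xi_\perp^{-1}=-(2/q^*)\ln\lambda(q^*/2)$. Here $\lambda(q)$ is the leading eigenvalue of the transfer operator and $q^*$ is the smaller root of $K\lambda(q)=1$. The exponent $\nu_\perp=1/2$ follows whenever $\nu_\parallel=1$, and we prove both for Cauchy disorder at the band center. The critical value is not universal: $\xi_\perp^{-1}$ lies strictly between $2\ln K$ and $4\ln K$ and depends on the disorder distribution. We also disprove the conjectured square-root singularity of the typical Lyapunov exponent.

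## I. Introduction

The Anderson model on tree-like graphs is a mean-field theory of localization and a testing ground for ideas on many-body localization (MBL). García-Mata *et al.* [1,2] found by exact diagonalization that its localized side involves two lengths. Average correlations are controlled by $\xi_\parallel$, which diverges at the critical disorder $W_c$. Typical correlations are controlled by $\xi_\perp$, for which they proposed

$$\xi_\perp^{-1}=\frac{\ln K}{q^*}\simeq 2\ln K+c\,(W-W_c)^{1/2}.\tag{1}$$

Here $q^*$ is the order below which eigenfunction moments are multifractal. The resemblance between Eq. (1) and a prediction for MBL [3] is one of their main arguments for a common universality class. Equation (1) remains the current description [4], but it has not been derived from the correlation function that defines $\xi_\perp$.

We solve for that correlation function. The square root in Eq. (1) survives. The relation to $q^*$ and the universal constant must be replaced.

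Section II states the results and Sec. III defines the model. Section IV proves a sum rule, which Sec. V applies to correlations. Section VI treats the critical behavior, Sec. VII compares with earlier work, and Sec. VIII concludes. Three appendices contain the operator estimates.

## II. Context, objectives and main results

### A. Context

The threshold on the Bethe lattice is fixed by the eigenvalue $\lambda(q)$ of Abou-Chacra, Anderson and Thouless [5], through $K\lambda(1/2)=1$. The average correlation function decays as $r^{-3/2}\lambda(1/2)^r$ [6,7], which identifies

$$\xi_\parallel^{-1}=-\ln[K\lambda(1/2)].$$

The smaller root $q^*$ of $K\lambda(q)=1$ governs the distribution of small intensities [8].

A Kosterlitz-Thouless flow of fractal dimensions [9] has recently been derived from the cavity equations [10,11]. Rigorous work has concentrated on spectral type and on the mobility edge [12–14]. To our knowledge, the typical correlation function has not been calculated. The geometric meaning of the singularity of $\xi_\perp$ is left as a question in Ref. [15].

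### B. Main objectives of the paper

We want the decay of the typical correlation function, including its power-law prefactor, for all disorder strengths down to $W_c$. We work on the infinite tree. Its identification with the large-size limit of random regular graphs is the usual cavity assumption, which we neither prove nor use in the proofs.

### C. Summary of main results

For every site $i$, choose independently a uniformly random site $j(i)$ at distance $r$. For a normalized eigenstate $\psi$ and $a\ge1$, set

$$S_a(r)=\sum_i|\psi_i|^{2a}\,|\psi_{j(i)}|^2,\qquad \mathcal C_a(r)=\exp\langle\ln S_a(r)\rangle .\tag{2}$$

The typical correlation function of Ref. [1] is $\mathcal C_1$, apart from a constant factor $1/N$. All decay rates below are values of one function,

$$R(q)=-\frac{\ln\lambda(q)}{q},\qquad R(0)=2\gamma,\tag{3}$$

where $\gamma$ is the typical Lyapunov exponent of the Green function. We write $A\asymp B$ when $A/B$ lies between two positive constants. Constants may depend on the model and on $a$, but never on $r$. The hypotheses, and the terms "localized regime" and "standard disorder", are specified in Sec. III.

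**Theorem 1.** *Let $\theta=q^*/(a+1)$ and*

$$B_r^{\,\theta}=\sum_{m=0}^r\lambda(a\theta)^m\lambda(\theta)^{r-m}.\tag{4}$$

*Everywhere in the localized regime, threshold included,*

$$\sup_{r\ge1}\big\langle\,|\ln (S_a(r)/B_r)|\,\big\rangle<\infty .$$

*In particular,*

$$\mathcal C_1(r)\asymp r^{2/q^*}e^{-r/\xi_\perp},\qquad \xi_\perp^{-1}=R(q^*/2),\tag{5}$$

*and $\mathcal C_a(r)\asymp e^{-rR(\theta)}$ for $a>1$.*

The theorem also shows that the sample-to-sample fluctuations of $\ln S_a(r)$ stay bounded as $r\to\infty$.

**Theorem 2.**

*(i) In the localized regime,*

$$\frac{\ln K}{q^*}<\xi_\perp^{-1}<\min\Big(2\gamma,\ \frac{2\ln K}{q^*}\Big).\tag{6}$$

*At threshold, therefore, $2\ln K<(\xi_\perp^c)^{-1}<4\ln K$.*

*(ii) For standard disorder, as $W$ tends to a threshold $W_c$ within the localized regime,*

$$\xi_\perp^{-1}=(\xi_\perp^c)^{-1}+\frac{|R'(1/4)|}{\sqrt2\,\sigma}\;\xi_\parallel^{-1/2}+O(|W-W_c|),\tag{7}$$

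*where $R'(1/4)<0$ and $\sigma^2=(\ln\lambda)''(1/2)>0$ are evaluated at $W_c$. In contrast, $\gamma(W)=\gamma(W_c)+O(|W-W_c|)$.*

*(iii) For Cauchy disorder at $E=0$ and any $K\ge2$, there is a single threshold, and $\xi_\parallel^{-1}\sim c\,(W-W_c)$ with $c>0$. Hence $\nu_\parallel=1$ and $\nu_\perp=1/2$.*

## III. Model and methods

### A. The model

Each site of the tree has $K+1\ge3$ neighbors, and the hopping amplitude is one. The site energies $V_x$ are independent, with a density $\rho\le C\omega$, where

$$\omega(v)=(1+v^2)^{-1}.$$

Fix an energy $E$ and a root $o$. Let $\mathbb T_x$ be the subtree made of $x$ and its descendants, and let $c$ run over the children of $x$. For $x\ne o$ the cavity equation is

$$\Gamma_x=\frac1{V_x-E-\Sigma_x},\qquad \Sigma_x=\sum_c\Gamma_c .\tag{8}$$

A *real solution* is a probability density $\mu$ on $\mathbb R$ that Eq. (8) reproduces. It defines a stationary family $(V_x,\Gamma_x)$ in which disjoint subtrees are independent and $V_x$ is independent of everything below $x$. We denote its expectation by $\mathbb E$.

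Let $h$ be the density of $1/\Gamma$, and $p$ the density of $X=V-E-\Gamma_2-\dots-\Gamma_K$. We assume $h(0)>0$, which means that a branch has a nonzero density of states at $E$. Appendix A shows that then

$$\mu\asymp p\asymp\omega.\tag{9}$$

The assumption is automatic for *standard disorder*. By this we mean a Gaussian or Cauchy law of width $W$ at any $E$, or the box law on $[-W/2,W/2]$ at $E=0$ with $W>2K$.

### B. Transfer operator

Define

$$(\mathcal L_qf)(g)=\mathbb E\big[|\Gamma_x|^{2q}f(\Gamma_x)\,\big|\,\Gamma_c=g\big]=\int p(u+g)\,|u|^{-2q}f(1/u)\,du .\tag{10}$$

**Lemma 1** (Appendix A). *For $-1/2<q<1$, the operator $\mathcal L_q$ has a leading eigenvalue $\lambda(q)>0$, with eigenfunction $f_q\asymp\omega^q$. Both are analytic in $q$. Moreover $\lambda(0)=1$, $(\ln\lambda)''>0$, and $\lambda(q)=\lambda(1-q)$ for $0<q<1$.*

Thus $\lambda$ decreases strictly on $[0,1/2]$, and $R'<0$ there. The Lyapunov exponent is $\gamma=-\mathbb E\ln|\Gamma|=-\lambda'(0)/2$.

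The *localized regime* is the set of parameters for which a real solution satisfies $K\lambda(1/2)\le1$. Equality defines a *threshold*. In this regime $K\lambda(q)=1$ has a unique root $q^*\in(0,1/2]$.

**Lemma 2** (Appendix B). *Let $\mathcal S$ be a union of at most four descending paths avoiding $o$. Let the exponents $q_x\in[0,\bar q]$, with $\bar q<1/2$, be piecewise constant with a bounded number of jumps. Then*

$$\mathbb E\prod_{x\in\mathcal S}|\Gamma_x|^{2q_x}\le C\prod_{x\in\mathcal S}\lambda(q_x).\tag{11}$$

*The same bound holds conditionally on one subtree disjoint from $\mathcal S$. For a single descending path $x_1,\dots,x_n$ and $0\le q<1/2$,*

$$\mathbb E\Big[\omega(\Gamma_{x_1})^{q^*}\prod_{k=1}^n|\Gamma_{x_k}|^{2q}\Big]\ge c\,\lambda(q)^n.\tag{12}$$

### C. Eigenstates

Set $\phi_o=1$ and $\phi_c=-\Gamma_c\phi_x$ for each child $c$ of $x$. By Eq. (8), $(H-E)\phi$ vanishes away from $o$. It also vanishes at $o$ when $V_o=E+\Sigma_o$. We show below that $\|\phi\|<\infty$, so that $\psi=\phi/\|\phi\|$ is then a normalized eigenstate.

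The average over eigenstates at energy $E$ gives state $n$ the weight $|\psi_n(o)|^2\delta(E-E_n)$, per site. Since $\partial E_n/\partial V_o=|\psi_n(o)|^2$, integration over $V_o$ gives the standard expression (compare Refs. [8,15])

$$\langle F\rangle=\frac{\mathbb E[\rho(E+\Sigma_o)\,F(\psi)]}{\mathbb E\,\rho(E+\Sigma_o)} .\tag{13}$$

We take Eq. (13), together with the average over the choices $j(i)$, as the definition of $\langle\cdot\rangle$. The denominator is positive by Eq. (9). Hence $\langle F\rangle\le C\,\mathbb EF$ for $F\ge0$.

## IV. A sum rule for typical values

### A. Statement

Fix $\alpha\ge1$ and put $\theta=q^*/\alpha$. Let $Y_x\ge0$ be the same function, at every $x\neq o$, of the variables in $\mathbb T_x$ other than $V_x$ and $\Gamma_x$. These variables may include independent random labels on the sites. Starting from $T^{(0)}=0$, define

$$T_x^{(n+1)}=|\Gamma_x|^{2\alpha}\Big(Y_x+\sum_cT_c^{(n)}\Big),\qquad T_x=\lim_nT_x^{(n)}.\tag{14}$$

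The sequence is increasing. The next result determines the typical size of $T$ from a single fractional moment of the source.

**Proposition 3.** *In the localized regime, suppose that $\mathbb EY^\theta\le C_0B^\theta$ for some $B>0$.*

*(i) For $0<t<\theta$, one has $\mathbb ET^t\le C_tB^t$.*

*(ii) Suppose in addition that*

$$s_*:=\mathbb E\Big[\omega(\Sigma_x)^{q^*}\Big\{\Big(Y_x+\sum_cT_c\Big)^\theta-\Big(\sum_cT_c\Big)^\theta\Big\}\Big]\ge c_0B^\theta .\tag{15}$$

*Then $\mathbb E|\ln(T/B)|\le C$.*

*The constants depend on $Y$ and $B$ only through $C_0$ and $c_0$.*

### B. The balance equation

Take $0<t\le\theta$ and $q=\alpha t$. Let $F$ be the average of $|\Gamma_x|^{2q}f_q(\Gamma_x)$ over $V_x$. Since $|\Gamma|^{2q}f_q(\Gamma)\asymp\omega(1/\Gamma)^q$ and $\rho\le C\omega$, we have $F\asymp\omega(\Sigma_x)^q$.

Put $m_n(t)=\mathbb E[f_q(\Gamma)(T^{(n)})^t]$ and abbreviate $t_c=T_c^{(n)}$. Equation (14) and the eigenvalue equation give, respectively,

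$$m_{n+1}=\mathbb E\Big[F\Big(Y+\sum_ct_c\Big)^t\Big],\qquad K\lambda(q)\,m_n=\mathbb E\Big[F\sum_ct_c^{\,t}\Big].$$

Subtracting, we obtain the sum rule

$$m_{n+1}=K\lambda(q)\,m_n+s_n-d_n,\tag{16}$$

where

$$s_n=\mathbb E\Big[F\Big\{\Big(Y+\sum_c t_c\Big)^t-\Big(\sum_c t_c\Big)^t\Big\}\Big],\qquad d_n=\mathbb E\Big[F\Big\{\sum_c t_c^{\,t}-\Big(\sum_c t_c\Big)^t\Big\}\Big].$$

By subadditivity, $0\le s_n\le CB^t$ and $d_n\ge0$. All terms are therefore finite, by induction on $n$.

Let $t_{(2)}$ be the second largest of the $t_c$. Concavity gives

$$(2-2^t)\,t_{(2)}^{\,t}\le\sum_c t_c^{\,t}-\Big(\sum_c t_c\Big)^t\le(K-1)\,t_{(2)}^{\,t}.$$

With $U_n=\omega(\Sigma_x)^\alpha\,t_{(2)}$, it follows that

$$d_n(t)\asymp\mathbb EU_n^t,\qquad m_n(t)\asymp\mathbb E\big[(\omega(\Gamma)^\alpha T^{(n)})^t\big],\tag{17}$$

uniformly in $n$ and $t$. The loss term $d_n$ is large only if two independent branches are large together. This is why it measures the typical value rather than the tail.

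### C. Upper bound

At $t=\theta$ we have $K\lambda(q)=1$. Since $m_n$ increases, Eq. (16) gives $d_n(\theta)\le CB^\theta$ and $m_n(\theta)\le CnB^\theta$.

For $t<\theta$, Jensen's inequality and Eq. (17) then give

$$d_n(t)\le \bar d:=CB^t,\qquad m_n(t)\le Cn^{t/\theta}B^t .$$

Now $\Lambda=K\lambda(\alpha t)>1$. With $\bar m=\bar d/(\Lambda-1)$, Eq. (16) implies

$$m_{n+1}-\bar m\ge\Lambda\,(m_n-\bar m).$$

If $m_n$ ever exceeded $\bar m$, it would grow exponentially, which contradicts the polynomial bound. Hence $m_n(t)\le\bar m$ for all $n$.

Finally, since $q<1/2$, the average of $|\Gamma_x|^{2q}$ over $V_x$ is at most $C\omega(\Sigma_x)^q\le C'F$. Thus $\mathbb E(T^{(n)})^t\le Cm_n(t)$, which proves (i).

### D. Lower bound

For $t<\theta$, part (i) lets us send $n\to\infty$ in Eq. (16) by dominated convergence. This gives

$$d_\infty=s_\infty+(\Lambda-1)m_\infty\ge s_\infty .$$

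Let $U=\lim U_n$. By Eq. (17) and Jensen's inequality, $s_\infty(t)\le C(\mathbb EU^\theta)^{t/\theta}$. Letting $t\uparrow\theta$, Fatou's lemma and Eq. (15) give $\mathbb EU^\theta\ge cB^\theta$.

On the other hand, $U\le\max_{c\ne c'}(T_cT_{c'})^{1/2}$. By independence and part (i),

$$\mathbb EU^{3\theta/2}\le K^2\big(\mathbb ET^{3\theta/4}\big)^2\le CB^{3\theta/2}.$$

Hölder's inequality now shows that $U\ge c_1B$ with probability bounded below. Since $U\le\max_cT_c$, we get $\mathbb P(T\ge c_1B)\ge c_2>0$.

Branching amplifies this bound. The $K^n$ sites $y$ lying $n$ generations below $x$ carry independent copies $T_y$. For each of them, $T_x\ge T_y\prod|\Gamma_z|^{2\alpha}$, where the product runs over the $n$ sites from $x$ to the parent of $y$. Since $\mu$ is bounded, all these $|\Gamma_z|$ exceed $K^{-2n}$, except with probability $CK^{-n}$. Therefore

$$\mathbb P\big(T<c_1BK^{-4\alpha n^2}\big)\le(1-c_2)^{K^n}+CK^{-n}.$$

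This bounds the mean of the positive part of $\ln(B/T)$. Part (i) bounds the negative part, and (ii) follows. ∎

No step distinguishes $q^*<1/2$ from $q^*=1/2$, so the critical point is included.

### E. Normalization of the eigenstates

Take $\alpha=1$ and $Y=1$. Then $\|\phi\|^2=1+\sum_cT_c$, summed over the children of $o$. By part (i),

$$0\le\mathbb E\ln\|\phi\|<\infty.\tag{18}$$

This also identifies $\mu$. Let $H_x$ be the Hamiltonian restricted to $\mathbb T_x$. The vector $u=\Gamma_x\phi/\phi_x$ is square summable and solves $(H_x-E)u=\delta_x$. Because $\rho$ is bounded, the fixed energy $E$ is almost surely not an eigenvalue of $H_x$. The spectral theorem then gives $(H_x-E-i\eta)^{-1}\delta_x\to u$ as $\eta\downarrow0$.

Thus $\Gamma_x$ is the true cavity Green function. In particular, at most one real solution satisfies $K\lambda(1/2)\le1$.

## V. Behavior of the typical correlation function

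We now prove Theorem 1. Take $\alpha=a+1$ and $B=B_r$.

### A. Recursion

Identify an ordered pair $\tau=(i,j)$ at distance $r$ with the path joining $i$ to $j$. Its *top* is the site of that path closest to $o$. Call $\tau$ *marked* if $j=j(i)$. This happens with probability $1/N_r$, where $N_r=(K+1)K^{r-1}$.

For a pair contained in $\mathbb T_x$, put

$$w_\tau=|\phi_i/\phi_x|^{2a}\,|\phi_j/\phi_x|^2 .$$

Let $Y_x$ be the sum of $w_\tau$ over marked pairs with top $x$. Then Eq. (14) applies, and

$$Q:=Y_x+\sum_cT_c$$

is the sum of $w_\tau$ over all marked pairs in $\mathbb T_x$.

Suppose that $\tau$ has top $x$, with $i$ lying $m$ generations below $x$. For each $m\in\{0,\dots,r\}$ the number of such pairs is $\asymp N_r$. Since $a\theta<q^*\le1/2$, Eq. (11) gives $\mathbb Ew_\tau^\theta\le C\lambda(a\theta)^m\lambda(\theta)^{r-m}$. By subadditivity,

$$\mathbb EY^\theta\le CB_r^\theta .$$

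Proposition 3(i) is thus available. It remains to verify Eq. (15).

### B. Lower bound on the source

Let $\tau$ be a marked pair with top $x$. If $w_\tau>Q-w_\tau$, the expression in braces in Eq. (15) is at least $(2^\theta-1)w_\tau^\theta$. At most one pair can satisfy this condition. Put $\epsilon=\theta/2$ and use

$$w^\theta\,\mathbf 1(w>Q')\ge w^\theta-w^\epsilon Q'^{\,\epsilon}.$$

Conditionally on $\tau$ being marked, $Q-w_\tau$ is at most the value of $Q$ obtained by drawing $j(i)$ afresh. Therefore

$$s_*\ge\frac{2^\theta-1}{N_r}\sum_{\tau:\ \mathrm{top}\ x}\Big(\mathbb E[\omega(\Sigma_x)^{q^*}w_\tau^\theta]-\mathbb E[w_\tau^\epsilon Q^\epsilon]\Big),\tag{19}$$

where the expectations are no longer conditioned on any mark.

We have $\omega(\Sigma_x)\ge K^{-1}\prod_c\omega(\Gamma_c)$, and the two arms of $\tau$ lie in independent subtrees. By Eq. (12), the first terms in Eq. (19) contribute at least $cB_r^\theta$.

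The second terms are controlled by strict convexity, which gives

$$\kappa:=\lambda(\theta/2)\,\lambda(\theta)^{-1/2}<1 .$$

Split $Q$ into two groups of pairs and use subadditivity. Below, each edge is identified with its lower endpoint. Every exponent is at most $(2a+1)\epsilon<1/2$, so Lemma 2 applies and $\lambda$ is decreasing in the relevant range.

*Pairs whose top is outside $\tau$.* They fill at most $K(r+1)$ subtrees $\mathbb T_c$, each attached to a site $y\in\tau$. Such a subtree contributes $|\phi_y/\phi_x|^{2\alpha}T_c$ to $Q$. All exponents along $\tau$ are at least $\epsilon$. Conditioning on $\mathbb T_c$, Eq. (11) and Proposition 3(i) give

$$\mathbb E\big[w_\tau^\epsilon\,|\phi_y/\phi_x|^{2\alpha\epsilon}\,T_c^\epsilon\big]\le C\lambda(\epsilon)^rB_r^\epsilon\le Cr^{1/2}\kappa^r\lambda(\theta)^r .$$

In the last step we used $B_r^\theta\le(r+1)\lambda(\theta)^r$.

*Pairs $\tau'$ whose top is on $\tau$.* Suppose that $\tau$ and $\tau'$ share $k$ edges. In $w_\tau^\epsilon w_{\tau'}^\epsilon$, these edges carry an exponent at least $\theta$. The other $2(r-k)$ edges carry an exponent at least $\epsilon$. Hence

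$$\mathbb E[w_\tau^\epsilon w_{\tau'}^\epsilon]\le C\lambda(\theta)^k\lambda(\epsilon)^{2(r-k)}=C\kappa^{2(r-k)}\lambda(\theta)^r .$$

Such a pair is specified by the position of the common part, the division of the remaining length between its two ends, and the two continuations. There are at most $Cr^2K^{r-k}$ choices, each marked with probability $1/N_r$. This group therefore contributes at most

$$Cr^2\lambda(\theta)^r\sum_{k=0}^rK^{-k}\kappa^{2(r-k)} .$$

With $\zeta=\max(\kappa,1/K)<1$, the two groups together give $\mathbb E[w_\tau^\epsilon Q^\epsilon]\le Cr^3\zeta^r\lambda(\theta)^r$. Since $\lambda(\theta)^r\le B_r^\theta$, Eq. (19) becomes

$$s_*\ge(c-Cr^4\zeta^r)\,B_r^\theta .$$

This is Eq. (15) for large $r$. For the finitely many remaining values of $r$, it suffices to note that $s_*>0$.

### C. End of the proof

At the root,

$$S_a(r)=\|\phi\|^{-2\alpha}\Big(Y_o+\sum_cT_c\Big),$$

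and $\mathbb EY_o^\theta\le CB_r^\theta$ as before. The sum in parentheses is at least one of the $T_c$, and its moment of order $\epsilon$ is at most $CB_r^\epsilon$. Proposition 3 and Eq. (18) give $\mathbb E|\ln(S_a/B_r)|\le C$. Equation (13) transfers this bound to the eigenstate average.

For $a=1$, Eq. (4) reads $B_r^\theta=(r+1)\lambda(\theta)^r$, which yields Eq. (5). For $a>1$ the sum in Eq. (4) is geometric, and $B_r^\theta\asymp\lambda(\theta)^r$. ∎

## VI. Critical behavior and physical interpretation

### A. Inequalities and square-root singularity

Since $R$ decreases strictly,

$$\frac{\ln K}{q^*}=R(q^*)<R(q^*/2)<R(0)=2\gamma .$$

Also $\lambda(q^*/2)>\lambda(q^*)=1/K$, so $R(q^*/2)<2\ln K/q^*$. This proves Theorem 2(i).

Appendix C shows that $\lambda(q)$ and its $q$-derivatives differ from their critical values by $O(|W-W_c|)$. In particular, this holds for $\gamma=-\lambda'(0)/2$ and for $\xi_\parallel^{-1}$.

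Write $q^*=1/2-\delta$. By the symmetry of $\lambda$, the equation for $q^*$ becomes

$$\xi_\parallel^{-1}=\tfrac12\big[\sigma^2+O(|W-W_c|)\big]\delta^2+O(\delta^4).$$

Thus $\delta=\sqrt{2/\xi_\parallel}\,/\sigma+O(|W-W_c|)$. Expanding $R(1/4-\delta/2)$ gives Eq. (7) and proves Theorem 2(ii).

### B. Cauchy disorder

At $E=0$, Eq. (8) is solved by the Cauchy law of width $\beta$, where $1/\beta=W+K\beta$. By Lloyd's identity [16], this is the only possible law for a real cavity Green function. The density $p$ is then Cauchy with width $b=1/\beta-\beta$, and $db/dW>0$.

At $q=1/2$, set $F(u)=|u|^{-1}f_{1/2}(1/u)$. This function is even and square integrable, and Appendix A shows that it is the left eigenfunction. Since $\hat p(k)=e^{-b|k|}$, first-order perturbation theory gives

$$\frac{\partial\lambda(1/2)}{\partial b}=-\frac{\int|k|\,e^{-b|k|}\,|\hat F(k)|^2\,dk}{2\pi\int Ff_{1/2}\,du}<0 .$$

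This $L^2$ formulation goes back to Kunz and Souillard [17].

As $W\to0$, convexity gives $K\lambda(1/2)\ge Ke^{-\gamma}=K\beta\to\sqrt K>1$. As $W\to\infty$,

$$\lambda(1/2)\le\lambda(1/4)\le\sup_g(\mathcal L_{1/4}1)(g)\le Cb^{-1/2}\to0 .$$

So $K\lambda(1/2)$ crosses one exactly once, with nonzero slope. This proves Theorem 2(iii). ∎

### C. Dependence on the disorder distribution

The critical value can be evaluated at large $K$. Take $E=0$ and $V=Wv$, where $v$ has a symmetric unimodal density $\rho_1$. Put $M=\mathbb E|v|^{-1/2}$ and suppose that $W/K\to\infty$.

Unimodality gives $\mathcal L_{1/4}1\le MW^{-1/2}$. For a lower bound, let $I=[-1,1]$. Since $\mathbb P(|\Gamma|>1)\le C/W$, the ratio $X/W$ tends to $v$ in probability. Fatou's lemma then gives, uniformly for $g\in I$,

$$(\mathcal L_{1/4}\mathbf 1_I)(g)=\mathbb E\big[|X-g|^{-1/2};\ |X-g|\ge1\big]\ge(M-o(1))\,W^{-1/2}.$$

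By positivity of the operator, $\lambda(1/4)=(M+o(1))W^{-1/2}$.

We now insert the known large-connectivity threshold, $W_c=[4\rho_1(0)+o(1)]K\ln K$ [5,13,14], and obtain

$$(\xi_\perp^c)^{-1}=2\ln(A\,K\ln K)+o(1),\qquad A=\frac{4\rho_1(0)}{M^2}.\tag{20}$$

The constant $A$ equals $1/2$ for the box law, $4\sqrt\pi/\Gamma(1/4)^2\approx0.54$ for the Gaussian law, and $2/\pi$ for the Cauchy law. Thus $\xi_\perp^c$ is not a function of $K$ alone. The excess of its inverse over $2\ln K$ grows as $2\ln\ln K$.

### D. Physical picture

The following heuristic count explains Eq. (5). About $u^{-q^*}$ sites of an eigenstate have intensity $u$, and each of them tries random paths of length $r$. A path transmits a fraction $y$ of the intensity with probability at most of order $\lambda(\theta)^ry^{-\theta}$. The best trial has

$$r\,u^{-q^*}\lambda(\theta)^ry^{-\theta}\approx1,$$

where the factor $r$ counts the positions of the top along the path. For $\theta=q^*/2$, this condition involves only the product $u^2y$, which is the contribution to $S_1$.

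The typical correlator is therefore dominated by unusually transparent paths in the tail of the state, as in the frozen phase of a directed polymer [18]. Its singularity comes from the number of available trials, through $q^*$. Increasing $a$ pins $i$ to the peak of the state. The rate $R(q^*/(a+1))$ then tends to $2\gamma$, and the amplitude of the square root tends to zero.

| Quantity | Decay rate | Value at $W_c$ | Singular part |
|---|---|---|---|
| Intensity along a fixed branch | $R(0)$ | $2\gamma(W_c)$ | none |
| $\mathcal C_a$ | $R\big(q^*/(a+1)\big)$ | $R\big(1/(2a+2)\big)$ | $\propto\xi_\parallel^{-1/2}$ |
| Typical correlator $\mathcal C_1$ | $R(q^*/2)$ | $-4\ln\lambda(1/4)$ | $\propto\xi_\parallel^{-1/2}$ |
| Multifractal threshold | $R(q^*)=\ln K/q^*$ | $2\ln K$ | $\propto\xi_\parallel^{-1/2}$ |

## VII. Comparison with previous results

### A. Numerical and analytical work

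The identity $q^*=\xi_\perp\ln K$ was obtained in Refs. [1,2] from a model in which all branches decay at the same rate. In that model $\ln\lambda$ is linear, $R$ is constant, and all rows of the table coincide. Strict convexity separates them in the Anderson model. The critical value $q^*=1/2$ is universal, but the real-space length is not.

The prefactor in Eq. (5), which is $r^4$ at threshold, may explain why Eq. (1) fits the data. For $K=2$ and box disorder, Ref. [19] reports $K\lambda(q)\simeq1+3.18\,(q-1/2)^2$ at $W_c\simeq18.17$. Extrapolating this to $q=1/4$ gives $(\xi_\perp^c)^{-1}\approx2.0$, against $2\ln2\approx1.39$. The apparent rate $2.0-4/r$ passes through $1.39$ between $r=6$ and $7$, within the range of distances available to diagonalization. This estimate is only indicative, since we do not control the bounded factor in Eq. (5).

Reference [1] also conjectures that the typical Lyapunov exponent of the Green function behaves as $2\ln K+c'(W-W_c)^{1/2}$, with $c'>0$. Since $G_{ox}=G_{oo}\phi_x$, that exponent is $\gamma$. Theorem 2(ii) excludes the square root for Gaussian, box and Cauchy disorder. In the Cauchy case this agrees with the known formula $\gamma=-\ln\beta$ [12,20].

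### B. Mathematical results

The decoupling in Lemma 2 follows the fractional-moment estimates of Aizenman and Warzel [12]. The moment differences in Eq. (16) are familiar from implicit renewal theory [21], where they give tail amplitudes. The marginal case with independent weights, including finiteness of the solution, is treated in Ref. [22].

Here the identity is used at the smaller root $q^*$, with weights and sources correlated through the cavity field. It then determines the typical value uniformly over a family of sources.

## VIII. Conclusion

We have determined the typical correlation function of localized states on the Bethe lattice up to bounded factors, including at the Anderson transition. Its decay length is $\xi_\perp=1/R(q^*/2)$, one member of a continuous family of transverse lengths. It has a square-root singularity, but its critical value is never $1/(2\ln K)$.

The Kosterlitz-Thouless structure is therefore carried by $q^*$. A comparison with the universal critical length predicted for MBL [3] should be made with $q^*/\ln K$, and not with the decay length of the typical correlator.

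We have not treated finite graphs or small-world networks with $1<K<2$. For Gaussian and box disorder, passing from Eq. (7) to $\nu_\perp=1/2$ still requires $\nu_\parallel=1$, which is known numerically for the box law with $K=2$ [19].

## Appendix A: Densities and transfer operator

*Densities.* We have $h\le\|\rho\|_\infty$ and $\mu(g)=g^{-2}h(1/g)$, so $\mu\le C/g^2$. A bound of this form is preserved by convolution of probability densities. Hence $h,p\le C\omega$, and then $\mu\le C\omega$.

The function $h$ is continuous, so $h(0)>0$ gives $\mu\ge c/g^2$ at large $|g|$. It follows that $\mu*\mu\ge c\omega$. A lower bound of this form survives convolution with any probability law. Since $K\ge2$, we obtain successively $h\ge c\omega$, $\mu\ge c\omega$ and $p\ge c\omega$.

If $\rho>0$ everywhere, then clearly $h(0)>0$. For the box law, $\mathbb P(|\Gamma|>t)\le2/(Wt)$, so $\mathbb P(|\Sigma|\ge W/2)\le4K^2/W^2$. Hence $h(0)>0$ at $E=0$ when $W>2K$.

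*Eigenfunction.* Write $f=\omega^q\tilde f$, with $\tilde f$ continuous on the circle $\bar{\mathbb R}=\mathbb R\cup\{\infty\}$. The operator becomes

$$(\tilde{\mathcal L}_q\tilde f)(g)=\int p(u+g)\Big[\frac{\omega(u)}{\omega(g)}\Big]^q\tilde f(1/u)\,du .$$

By Eq. (9), it is bounded and analytic for $-1/2<\operatorname{Re}q<1$.

Continuity of translations in $L^1$ shows that it maps the unit ball to functions that are equicontinuous on bounded intervals. As $|g|\to\infty$, the weight of the region $|u+g|>\varepsilon|g|$ tends to zero for every $\varepsilon>0$. Thus $(\tilde{\mathcal L}_q\tilde f)(g)\to\tilde f(0)$, uniformly over bounded families that are equicontinuous at $0$.

It follows that $\tilde{\mathcal L}_q^2$ is compact. For real $q$ it is also strictly positive. The Krein-Rutman theorem gives a simple dominant eigenvalue with $\tilde f_q>0$, and both are analytic in $q$. At $q=0$ the operator is Markovian with stationary law $\mu$, so $\lambda(0)=1$ and $\lambda'(0)=\mathbb E\ln\Gamma^2$.

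*Symmetry* [5]. Write $\mathcal L_q=PJ_q$, where $P$ has the symmetric kernel $p(u+g)$ and $J_qf(u)=|u|^{-2q}f(1/u)$. The transpose of $J_q$ is $J_{1-q}$. Hence $J_{1-q}f_{1-q}$ is a left eigenfunction of $\mathcal L_q$, with eigenvalue $\lambda(1-q)$. Its product with $f_q$ is $\asymp\omega$, so the pairing is finite and positive. This forces $\lambda(q)=\lambda(1-q)$.

*Convexity.* The kernel $\mathcal L_q(g,dg')f_q(g')/[\lambda(q)f_q(g)]$ is Markovian, and its density is positive almost everywhere. Differentiate its normalization twice in $q$ and average over its stationary law. With $k=\partial_q\ln f_q$, this gives

$$(\ln\lambda)''=\mathbb E_{\rm stat}\big[\{\ln g'^2+k(g')-k(g)-(\ln\lambda)'\}^2\big].$$

If the right side vanished, $k$ would be constant, and then so would $\ln g'^2$. This is impossible. ∎

## Appendix B: Moments along paths

For $0\le q\le\bar q$, Eq. (9) gives $\mathcal L_q1\le Cf_q$. Hence $\mathcal L_q^n1\le C\lambda(q)^n$.

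Consider a descending path $x_1,\dots,x_n$ and condition on everything strictly below $x_n$. Integrating from the top, the conditional mean of $\prod_k|\Gamma_{x_k}|^{2q}$ is

$$\mathbb E_{V_{x_n}}\big[|\Gamma_{x_n}|^{2q}\,(\mathcal L_q^{n-1}1)(\Gamma_{x_n})\big]\le C\lambda(q)^{n},$$

because $\sup_s\mathbb E|V-s|^{-2q}<\infty$.

Now cut $\mathcal S$ wherever the exponent jumps, and wherever another piece or the conditioned subtree branches off. This produces a bounded number of segments, and anything hanging from a segment does so through its lowest site. Applying the last bound to the segments from top to bottom proves Eq. (11).

The left side of Eq. (12) equals $\int\mu\,\mathcal L_q^n\omega^{q^*}$. Restricting Eq. (10) to $|u|\ge1$ and $|u+g|\le2$ gives $\mathcal L_q\omega^{q^*}\ge c\,\omega^q\ge c'f_q$. Equation (12) follows. ∎

## Appendix C: Dependence on the disorder strength

Let $W$ tend to $W_c$ within the localized regime. Put $\varepsilon=|W-W_c|$ and $\Delta=\mu_W-\mu_{W_c}$. The three standard laws satisfy

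$$|\rho_W-\rho_{W_c}|*\omega\le C\varepsilon\,\omega,\qquad |\rho'|*\omega\le C\omega,\tag{C1}$$

where $\rho'$ is a measure for the box law. In particular, $|p'|\le C\omega$. Operators below are evaluated at $W_c$ unless stated otherwise.

*Step 1: continuity.* The upper bounds of Appendix A are uniform in $W$, so the family $\mu_W$ is tight. Any weak limit is a real solution at $W_c$. Convolution with $\rho_W$ upgrades the convergence of $p$, $h$ and $\mu$ to convergence in $L^1$.

By Hölder's inequality and the uniform boundedness of $\tilde{\mathcal L}_{3/4}$, the operators $\tilde{\mathcal L}_{1/2}$ converge in norm. The limit therefore satisfies $K\lambda(1/2)\le1$. By Sec. IV E it equals $\mu_{W_c}$, so $\|\Delta\|_1\to0$.

*Step 2: absence of a zero mode.* Suppose that $f\in C(\bar{\mathbb R})$ satisfies $f=K\mathcal L_0f+\text{const}$. We show that $f$ is constant.

First,

$$f'(g)=K\int p'(u+g)f(1/u)\,du$$

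is bounded. Split this integral with a smooth cutoff supported in $|u|\le2$ and equal to one for $|u|\le1$. The inner part is $O(\omega(g))$. After an integration by parts, the outer part is $O(\omega*\omega)=O(\omega)$. So $f$ is Lipschitz on the circle.

The function

$$\Theta(g,g')=\frac{|f(g)-f(g')|}{\sqrt{|g-g'|\,f_{1/2}(g)\,f_{1/2}(g')}}$$

therefore extends continuously to $\bar{\mathbb R}^2$ and vanishes on the diagonal. Put $u=X-g$ and $u'=X-g'$. Since $|1/u-1/u'|=|g-g'|/|uu'|$, we have

$$\Theta(g,g')\le K\,\mathbb E\big[\Theta(1/u,1/u')\sqrt{ZZ'}\big],\qquad Z=\frac{f_{1/2}(1/u)}{|u|\,f_{1/2}(g)},$$

and similarly for $Z'$. Here $\mathbb EZ=\mathbb EZ'=\lambda(1/2)$. At $g=\infty$ the same holds with $1/u=0$ and $Z=\lambda(1/2)$.

Suppose that $\Theta$ has a maximum $\Theta_0>0$, and apply the inequality at a maximizer. For large $X$, both $1/u$ and $1/u'$ are near zero, so $\Theta(1/u,1/u')<\Theta_0$ with positive probability. The Cauchy-Schwarz inequality gives

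$$\Theta_0<K\lambda(1/2)\,\Theta_0=\Theta_0,$$

a contradiction. Hence $f$ is constant.

*Step 3: Lipschitz bound.* Since $\mathcal L_0^2$ is compact, Step 2 and the Fredholm alternative show that $1-K\mathcal L_0$ is invertible on $C(\bar{\mathbb R})$ modulo constants. Its adjoint is then invertible on measures of total mass zero.

Expanding the $K$-fold convolution in Eq. (8) gives

$$\|(1-K\mathcal L_0^*)\Delta\|_1\le C(\varepsilon+\|\Delta\|_1^2).$$

Together with Step 1, this yields $\|\Delta\|_1\le C\varepsilon$.

It follows that $\|h_W-h_{W_c}\|_\infty\le C\varepsilon$, so $|\Delta(g)|\le C\varepsilon/g^2$. The $L^1$ bound and this tail bound give $|\Delta|*\omega\le C\varepsilon\omega$. Using Eq. (C1), we conclude that

$$|p_W-p_{W_c}|\le C\varepsilon\,\omega .$$

Thus $\tilde{\mathcal L}_q$ changes by $O(\varepsilon)$ in norm, locally uniformly in complex $q$. The same is then true of its simple eigenvalue $\lambda(q)$ and, by Cauchy's formula, of all its $q$-derivatives. ∎
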